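\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\calB{\mathcal{B}}
\def\e{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\Xr}{X_{\mathrm{rad}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The Joseph--Lundgren theorem for the bilaplacian]{Bifurcation diagram\\ for supercritical biharmonic problems\\ at and above the Joseph--Lundgren exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\Delta^2u=\lambda(1+u)^p$ in the unit ball of $\R^N$ under Dirichlet or Navier boundary conditions.
The extremal solution is known to be bounded for supercritical $p$ below the fourth-order Joseph--Lundgren exponent $p_c$, which is finite for $N\ge 13$.
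We prove that it is unbounded for all $N\ge 13$ and all $p\ge p_c$, including $p=p_c$.
This completes the answer to a question of Ferrero and Grunau.
We also prove that the regular solution is unique for each $\lambda$ below the extremal parameter.
The same results hold for every increasing nonlinearity $f$ such that $f^{1/p_c}$ is convex.
The proof uses one stable singular subsolution in each dimension as an upper bound for all regular supersolutions.
Finally, we show that the analogous statement for negative powers is false in dimension five.
\end{abstract}

\maketitle

\section{\bf Introduction and main theorems}
Let $N\ge 5$, and denote by $B$ the unit ball of $\R^N$.
This paper concerns the fourth-order problem
\begin{equation}\label{P}
\begin{cases}
\Delta^2u=\lambda f(u) & \text{in}\ B,\\
u=\calB u=0 & \text{on}\ \partial B,
\end{cases}
\end{equation}
where $\lambda>0$, $r=|x|$, and the second boundary operator is one of
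$$
\text{(D)}\quad \calB u=\partial_ru\quad\text{(Dirichlet)},\qquad\qquad
\text{(N)}\quad \calB u=\Delta u\quad\text{(Navier)}.
$$
The energy space is $X=H^2_0(B)$ in case (D) and $X=H^2(B)\cap H^1_0(B)$ in case (N).
Its subspace of radial functions is $\Xr$.
Our standing assumption is that $f\in C^2[0,T)$ for some $0<T\le\infty$, and
\begin{equation}\label{f}
f>0,\quad f'>0,\quad f''>0\quad\text{on}\ [0,T),\qquad \lim_{u\to T}f(u)=\infty.
\end{equation}
A solution is \emph{regular} if $u\in C^4(\overline B)$ and $0\le u<T$ on $\overline B$.
There is $\lambda^*\in(0,\infty)$ such that \eqref{P} has a minimal regular solution $u_\lambda$ for $\lambda<\lambda^*$ and no regular solution for $\lambda>\lambda^*$ (Lemma~\ref{Lmin}).
The increasing limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is the \emph{extremal solution}.
It is a regular solution if $\sup u^*<T$, and it is called \emph{singular} otherwise.
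Adapting the terminology of \cite{KM26}, we distinguish two kinds of bifurcation diagram:
\begin{itemize}
\item {\bf Type I}:
For some $\lambda$, problem \eqref{P} has infinitely many regular solutions.
\item {\bf Type II}:
The only regular solutions are $u_\lambda$, $0<\lambda<\lambda^*$.
The map $\lambda\mapsto\|u_\lambda\|_{L^\infty(B)}$ is an increasing homeomorphism of $(0,\lambda^*)$ onto $(0,T)$, and $u^*\in X$ is a singular weak solution.
\end{itemize}
For the second-order Dirichlet problem $-\Delta u=\lambda(1+u)^p$ with supercritical $p$, Joseph and Lundgren \cite{JL73} proved that the diagram changes from Type I to Type II at an explicit exponent.
Brezis and V\'azquez \cite{BV97} explained this exponent by Hardy's inequality.
The homogeneous singular solution of the equation gives a solution of the boundary value problem, and that solution is extremal exactly when it is stable.

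For the bilaplacian, put
$$
Q(\mu)=\mu(\mu+2)(N-2-\mu)(N-4-\mu),\qquad H=\frac{N^2(N-4)^2}{16},\qquad p_S=\frac{N+4}{N-4}.
$$
Then $\Delta^2r^{-\mu}=Q(\mu)r^{-\mu-4}$, and $H$ is the best constant in the Hardy--Rellich inequality $\int(\Delta\varphi)^2\ge H\int r^{-4}\varphi^2$.
For $p>p_S$, the equation $\Delta^2w=w^p$ has the solution
\begin{equation}\label{w0}
w_0(r)=Q(m)^{\frac1{p-1}}r^{-m},\qquad m=\frac4{p-1},
\end{equation}
which is stable if and only if $pQ(m)\le H$.
This holds precisely when $N\ge13$ and $p\ge p_c$, where
\begin{equation}\label{pc}
p_c=\frac{N+2-\sqrt{N^2+4-N\sqrt{N^2-8N+32}}}{N-6-\sqrt{N^2+4-N\sqrt{N^2-8N+32}}}.
\end{equation}
See \cite{GG06,DDWW14}.
We set $p_c=\infty$ for $5\le N\le12$.
Below $p_c$ the following is known.

\begin{proposition}\label{Pknown}
Let $N\ge5$ and $f(u)=(1+u)^p$ with $p_S<p<p_c$.
Then $u^*$ is regular, both in case {\rm(D)} \cite{FGK09} and in case {\rm(N)} \cite{DDWW14}.
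In case {\rm(D)} the diagram is of Type I \cite{DFG10}.
\end{proposition}

Ferrero and Grunau \cite{FG07} left open whether $u^*$ is regular or singular.
After \cite{FGK09}, what remained of their question was the following:
\begin{center}
\emph{Is $u^*$ singular whenever $N\ge13$ and $p\ge p_c$?}
\end{center}
The argument of \cite{BV97} does not apply, because $\calB w_0\neq0$.
The question is recorded as an open problem by Lai, Yan and Zhang \cite{LYZ11}, who gave a positive answer in case (D) for $N\ge13$ and sufficiently large $p$.
To our knowledge, the full range $p\ge p_c$ has remained open under both boundary conditions.

Two other nonlinearities are well understood in case (D).
For $f(u)=e^u$, D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM07} proved that $u^*$ is singular exactly when $N\ge13$, with computer assistance for $13\le N\le31$.
Moradifam \cite{M10} gave a proof through improved Hardy--Rellich inequalities, and uniqueness of regular radial solutions was obtained in \cite{DFG09}.
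For $f(u)=(1-u)^{-2}$, Cowan, Esposito, Ghoussoub and Moradifam \cite{CEGM10} proved that $u^*$ is singular exactly when $N\ge9$.
These proofs of singularity use stable singular subsolutions.
In each of them the potential of the homogeneous singular solution lies strictly below $Hr^{-4}$.
At $p=p_c$ there is no such margin.

Our main theorem answers the question in the whole range.

\begin{theorem}\label{T1}
Let $N\ge13$, $p\ge p_c$ and $f(u)=(1+u)^p$.
Under either {\rm(D)} or {\rm(N)}, the bifurcation diagram of \eqref{P} is of Type II.
Consequently, for $N\ge5$ and $p>p_S$, the extremal solution is unbounded if and only if $N\ge13$ and $p\ge p_c$.
\end{theorem}

Theorem~\ref{T1} follows from a criterion for general $f$.
We use the constants
\begin{equation}\label{abc}
a=\frac{N-4}2,\qquad b=\frac N2,\qquad c=\sqrt{a^2+b^2},\qquad \sigma=c-a,
\end{equation}
so that $H=a^2b^2$.

\begin{theorem}\label{T2}
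Let $N\ge13$.
Assume \eqref{f} and
\begin{equation}\label{q}
\frac{f'(u)^2}{f(u)f''(u)}\le\frac{p_c}{p_c-1}\quad\text{for}\ 0\le u<T,
\end{equation}
that is, $f^{1/p_c}$ is convex.
Under either {\rm(D)} or {\rm(N)}, the bifurcation diagram of \eqref{P} is of Type II, and every regular solution satisfies
\begin{equation}\label{bound}
\lambda f'(u(r))<\frac H{r^4}\exp\left(\frac{4r^\sigma}{\sigma}\right)\quad\text{for}\ 0<r\le1.
\end{equation}
\end{theorem}

By Proposition~\ref{Pknown}, the constant in \eqref{q} cannot be increased.
Besides powers, the criterion covers $e^u$, $\exp((1+u)^k)$ with $k>1$, iterated exponentials, and $(1-u)^{-\gamma}$ for every $\gamma>0$.

One might expect that stability of the homogeneous singular solution always forces $u^*$ to be singular.
For the bilaplacian this is false, so some quantitative input in Theorem~\ref{T1} is unavoidable.

\begin{theorem}\label{T3}
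Let $N=5$ and $1<\gamma\le\frac{21}{20}$.
The equation $\Delta^2v=-v^{-\gamma}$ has a stable solution of the form $v=Cr^{4/(\gamma+1)}$, $C>0$.
Nevertheless, the extremal solution of \eqref{P} with {\rm(D)} and $f(u)=(1-u)^{-\gamma}$ is regular.
\end{theorem}

\bigskip
The method comes from the work of Kumagai and Miyamoto \cite{KM26} on second-order problems in the borderline dimension ten, which builds on \cite[Proposition~3.1]{MN24}.
Their idea is that a singular \emph{subsolution} satisfying a Hardy-type stability condition lies \emph{above} all regular solutions.
Monotonicity of the bifurcation curve then follows with no formula for the true singular solution or for $\lambda^*$.

We prove a fourth-order form of this principle in Lemma~\ref{Lkey}.
Let $w$ be a strictly stable singular subsolution and $U$ a regular radial supersolution of the power equation, with $\calB w=\calB U=0$ on $\partial B$.
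Then $U<w$, although nothing is assumed about the values $U(1)$ and $w(1)$.
At a first intersection of $U$ and $w$ only one of the two boundary conditions would be available.
We therefore work at a minimum point of $w-U$, where subtracting the minimum supplies both.
Since $U(1)$ is free, we may replace $f$ by any power tangent to it.
This reduces Theorem~\ref{T2} to the single exponent $p=p_c$.

For that exponent we add a multiple of $r^\sigma$ to $w_0$.
Subsolutions made of two homogeneous terms appear already in \cite{DDGM07,CEGM10,M10,LYZ11}.
Here $r^\sigma$ solves the linearized equation at $w_0$ exactly, so nothing is lost at the origin.
The resulting potential exceeds $Hr^{-4}$ everywhere.
We prove that it is still stable by a trace estimate in the spirit of Bargmann \cite{B52}.

\bigskip
Section~2 contains the basic facts on minimal solutions, the comparison principle, and an Emden-type transformation.
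The subsolution is constructed in Section~3, where Theorem~\ref{T2} is proved.
Section~4 contains the proof of Theorem~\ref{T1} and further examples.
Theorem~\ref{T3} is proved in Section~5.

\section{\bf Preliminaries}
In this section $N\ge5$ is arbitrary, \eqref{f} is assumed, and both boundary conditions are allowed.

\subsection{Minimal solutions}
Let $Gh\in X$ denote the solution of $\Delta^2u=h$ in $B$ with $u=\calB u=0$ on $\partial B$.
We use the following classical results.

\begin{proposition}\label{Pclass}
(i) If $h\ge0$ and $h\not\equiv0$, then $Gh>0$ in $B$.\\
(ii) Every regular solution of \eqref{P} is radial and decreasing in $r$.
\end{proposition}

In case (D), (i) is Boggio's theorem \cite{B05}.
Assertion (ii) is proved in \cite{BGW08} for bounded positive solutions and any continuous nondecreasing nonlinearity that is nonnegative at $0$.
In case (N), (i) follows by applying the maximum principle twice.
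Assertion (ii) is Troy's theorem \cite{T81} on positive solutions of cooperative $C^1$ systems in a ball, applied to $(u,-\Delta u)$.

The next lemma is standard, and we include its short proof.

\begin{lemma}\label{Lmin}
The set $\Lambda$ of those $\lambda>0$ for which \eqref{P} has a regular solution is $(0,\lambda^*)$ or $(0,\lambda^*]$, where $0<\lambda^*<\infty$.
For $\lambda\in\Lambda$ there is a minimal regular solution $u_\lambda$.
It is strictly increasing in $\lambda$ at each point of $B$, and
\begin{equation}\label{semi}
\int_B(\Delta\varphi)^2\di x\ge\lambda\int_Bf'(u_\lambda)\varphi^2\di x\quad\text{for all}\ \varphi\in X.
\end{equation}
If $\sup u^*<T$, then $\lambda^*\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\bar u\in C(\overline B)$ satisfies $0\le\bar u<T$ and $\bar u\ge\lambda Gf(\bar u)$.
The iterates $u_0=0$, $u_{k+1}=\lambda Gf(u_k)$ increase and stay below $\bar u$.
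By elliptic regularity their limit $u_\lambda\le\bar u$ is a regular solution, and it is minimal.
A constant in $(0,T)$ is an admissible $\bar u$ for small $\lambda$.
A regular solution for $\lambda'$ is admissible for every $\lambda<\lambda'$, and then $u_\lambda=\lambda Gf(u_\lambda)\le(\lambda/\lambda')u_{\lambda'}$.
Thus $\Lambda$ is an interval starting at $0$, and $u_\lambda$ is strictly increasing in $\lambda$.

Put $\varrho=\lambda f'(u_\lambda)$.
The operator $h\mapsto\sqrt\varrho\,G(\sqrt\varrho\,h)$ on $L^2(B)$ is compact, self-adjoint and positivity preserving.
Hence the first eigenvalue $\mu$ of $\Delta^2\varphi=\mu\varrho\varphi$ in $X$ has an eigenfunction $\varphi\ge0$, and $\varphi\in C(\overline B)$ by elliptic regularity.
Suppose that $\mu<1$.
For small $\e>0$,
$$
\bar u=u_\lambda-\e\varphi=G\bigl(\lambda f(u_\lambda)-\e\mu\varrho\varphi\bigr)\ge0
$$
and
$$
\lambda f(\bar u)=\lambda f(u_\lambda)-\e\varrho\varphi+O(\e^2\varphi^2)\le\lambda f(u_\lambda)-\e\mu\varrho\varphi.
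$$
So $\bar u$ is admissible and $u_\lambda\le\bar u$, which is absurd.
This proves \eqref{semi}.
Since $f'(u_\lambda)\ge f'(0)>0$, \eqref{semi} gives $\lambda^*<\infty$.
The last assertion follows by letting $\lambda\uparrow\lambda^*$ in $u_\lambda=\lambda Gf(u_\lambda)$.
\end{proof}

\subsection{A subsolution as an upper bound}
Let $p>p_S$ and $m=4/(p-1)$, so that $2m+4<N$.
We call a positive radial function $w\in C^4(0,1]$ a \emph{strictly stable singular subsolution} for the exponent $p$ if
\begin{equation}\label{W1}
w(r)\to\infty\quad\text{and}\quad w^{(j)}(r)=O(r^{-m-j})\quad(0\le j\le4)\quad\text{as}\ r\to0,
\end{equation}
\begin{equation}\label{W2}
\Delta^2w\le w^p\quad\text{for}\ 0<r\le1,\qquad \calB w(1)=0,
\end{equation}
and
\begin{equation}\label{W3}
\int_B(\Delta\varphi)^2\di x>\int_Bpw^{p-1}\varphi^2\di x\quad\text{for all}\ \varphi\in\Xr\setminus\{0\}.
\end{equation}
We write $t_+=\max\{t,0\}$.

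\begin{lemma}\label{Lkey}
Let $w$ satisfy \eqref{W1}--\eqref{W3}.
If $U\in C^4(\overline B)$ is radial and
$$
\Delta^2U\ge U_+^p\quad\text{in}\ B,\qquad \calB U(1)=0,
$$
then $U(r)<w(r)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Let $z=w-U$.
Since $t\mapsto t_+^p$ is convex,
\begin{equation}\label{z}
\Delta^2z\le w^p-U_+^p\le pw^{p-1}z\quad\text{for}\ 0<r\le1.
\end{equation}
As $z(r)\to\infty$ when $r\to0$, the minimum of $z$ over $(0,1]$ is attained at some $R\in(0,1]$.
Suppose that $z(R)\le0$.
Define
$$
\varphi=z-z(R)\quad\text{for}\ 0<r\le R,\qquad \varphi=0\quad\text{for}\ R<r\le1.
$$
Then $\varphi\not\equiv0$, and $\varphi\ge\max\{z,0\}$ in the ball $B_R$.
By \eqref{W1} and $2m+4<N$, we have $\varphi\in H^2(B_R)$.
If $R<1$, then $\varphi(R)=\varphi'(R)=0$, so $\varphi\in H^2_0(B)\subset X$.
If $R=1$, then $\varphi(1)=\calB\varphi(1)=0$, and again $\varphi\in X$.

We apply Green's formula on $B_R\setminus B_\delta$.
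In each case both $\varphi(\Delta\varphi)'$ and $\varphi'\Delta\varphi$ vanish at $r=R$.
The boundary terms on $\partial B_\delta$ are $O(\delta^{N-4-2m})$ and tend to $0$ as $\delta\to0$.
Using \eqref{z}, we obtain
$$
\int_B(\Delta\varphi)^2\di x=\int_{B_R}\varphi\,\Delta^2z\di x
\le\int_{B_R}pw^{p-1}z\varphi\di x\le\int_Bpw^{p-1}\varphi^2\di x.
$$
This contradicts \eqref{W3}.
Hence $z(R)>0$.
\end{proof}

\begin{lemma}\label{Lsuff}
Let $p>p_S$, and let $w$ satisfy \eqref{W1}--\eqref{W3}.
If $f^{1/p}$ is convex, then every regular solution of \eqref{P} satisfies
\begin{equation}\label{pot}
\lambda f'(u(r))<pw(r)^{p-1}\quad\text{for}\ 0<r\le1,
\end{equation}
and the bifurcation diagram is of Type II.
\end{lemma}

\begin{proof}
Put $g=f^{1/p}$.
Let $u$ be a regular solution, which is radial by Proposition~\ref{Pclass}.
Fix $r_0\in(0,1]$, and set
$$
\tau=u(r_0),\qquad A=(\lambda g'(\tau))^{\frac1{p-1}},\qquad U=A\bigl(g(\tau)+g'(\tau)(u-\tau)\bigr).
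$$
Convexity gives $U\le Ag(u)$.
Therefore
$$
\Delta^2U=Ag'(\tau)\lambda g(u)^p=(Ag(u))^p\ge U_+^p,\qquad \calB U(1)=0.
$$
By Lemma~\ref{Lkey}, $0<Ag(\tau)=U(r_0)<w(r_0)$.
Hence
$$
\lambda f'(\tau)=\lambda pg'(\tau)g(\tau)^{p-1}=p(Ag(\tau))^{p-1}<pw(r_0)^{p-1},
$$
which is \eqref{pot}.

Next, let $u_1,u_2$ be regular solutions for the same $\lambda$, and put $\varphi=u_1-u_2\in\Xr$.
Since $f'$ is increasing, \eqref{pot} yields
$$
\int_B(\Delta\varphi)^2\di x=\lambda\int_B(f(u_1)-f(u_2))\varphi\di x\le\int_Bpw^{p-1}\varphi^2\di x.
$$
By \eqref{W3}, $\varphi=0$.
Thus $u_\lambda$ is the only regular solution for $\lambda\in\Lambda$.

In the same way, $\Delta^2\varphi=\lambda f'(u_\lambda)\varphi$ has no nontrivial solution in $\Xr$.
Extend $f$ to a positive $C^2$ function on $(-\infty,T)$.
Consider the map $(\lambda,u)\mapsto u-\lambda Gf(u)$ on radial functions $u\in C(\overline B)$ with $\max u<T$.
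Its zeros with $\lambda>0$ are regular solutions.
Its derivative in $u$ at $(\lambda,u_\lambda)$ is an injective compact perturbation of the identity, and so is invertible.
By the implicit function theorem and uniqueness, $\Lambda$ is open and $\lambda\mapsto u_\lambda\in C(\overline B)$ is continuous.
In particular $\lambda^*\notin\Lambda$, and Lemma~\ref{Lmin} gives $\sup u^*=T$.
Also $u_\lambda\to0$ uniformly as $\lambda\to0$.
Hence $\lambda\mapsto\|u_\lambda\|_{L^\infty(B)}=u_\lambda(0)$ is an increasing homeomorphism of $(0,\lambda^*)$ onto $(0,T)$.

It remains to show that $u^*\in X$ is a weak solution.
We have $g'\ge g'(0)>0$.
So \eqref{pot} and \eqref{W1} give $g(u_\lambda)\le Cr^{-m}$, uniformly for $\lambda^*/2\le\lambda<\lambda^*$.
It follows that $u_\lambda\le Cr^{-m}$ and $f(u_\lambda)\le Cr^{-m-4}$.
In particular $u^*<T$ away from the origin, and
$$
\int_B(\Delta u_\lambda)^2\di x=\lambda\int_Bf(u_\lambda)u_\lambda\di x\le C\int_Br^{-2m-4}\di x<\infty.
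$$
Thus $u_\lambda\rightharpoonup u^*$ in $X$.
Since $r^{-m-4}\in L^{2N/(N+4)}(B)$, dominated convergence gives $\int_B\Delta u^*\Delta\varphi\di x=\lambda^*\int_Bf(u^*)\varphi\di x$ for all $\varphi\in X$.
\end{proof}

\subsection{Transformation}
With the constants \eqref{abc}, we write radial functions as
\begin{equation}\label{emden}
\varphi(r)=r^{-a}\psi(t),\qquad t=-\log r.
\end{equation}

\begin{lemma}\label{Lemden}
Let $\psi\in C^2[0,\infty)$ with $\psi(0)=0$, and assume that $\psi,\psi',\psi''$ decay exponentially.
Then $\varphi\in H^2(B)\cap H^1_0(B)$, and $\varphi\in H_0^2(B)$ if and only if $\psi'(0)=0$.
Moreover,
\begin{equation}\label{form}
\int_0^1(\Delta\varphi)^2r^{N-1}\di r=\int_0^\infty\left(\psi''^2+c^2\psi'^2+H\psi^2\right)\di t+2\psi'(0)^2,
\end{equation}
and, for every measurable $P\ge0$,
\begin{equation}\label{form2}
\int_0^1\frac{P(r)}{r^4}\varphi^2r^{N-1}\di r=\int_0^\infty P(e^{-t})\psi^2\di t.
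\end{equation}
\end{lemma}

\begin{proof}
Since $N=2a+4$, \eqref{form2} is a change of variables.
In the same way $\varphi/r^2$, $\varphi'/r$ and $\varphi''$ belong to $L^2(B)$, which gives the first assertion.
A direct computation shows that
$$
\Delta\varphi=r^{-a-2}\left(\psi''-2\psi'-ab\psi\right).
$$
We square this identity and use
$$
\int_0^\infty\psi'\psi''\di t=-\frac{\psi'(0)^2}2,\qquad
\int_0^\infty\psi\psi''\di t=-\int_0^\infty\psi'^2\di t,\qquad
\int_0^\infty\psi\psi'\di t=0.
$$
As $4+2ab=(b-a)^2+2ab=c^2$, we obtain \eqref{form}.
\end{proof}

\section{\bf Type II bifurcation}
Throughout this section
$$
N\ge13,\qquad p=p_c,\qquad m=\frac4{p_c-1}.
$$
Formula \eqref{pc} is equivalent to
\begin{equation}\label{md}
m=a-1-d,\qquad d=\left(b^2+1-b\sqrt{a^2+4}\right)^{1/2}.
\end{equation}
Since $pm=m+4$, we have
\begin{equation}\label{crit}
pQ(m)=\left((b-1)^2-d^2\right)\left((b+1)^2-d^2\right)=(b^2+1-d^2)^2-4b^2=H.
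\end{equation}
Furthermore, $b^2(a^2+4)-(ab+2)^2=8b-4>0$, and so
\begin{equation}\label{d}
d^2<b^2-ab-1=N-1.
\end{equation}
For $N\ge13$ we have $\sqrt{N-1}<a-1$, which confirms that $0<m<a$.

We define
\begin{equation}\label{beta}
\nu=m+\sigma=c-1-d,\qquad
\beta=\begin{cases}
\dfrac4\sigma & \text{in case (D)},\\[3mm]
\dfrac{4(N-2-m)}{\sigma(\sigma+N-2)} & \text{in case (N)},
\end{cases}
\end{equation}
and
\begin{equation}\label{w}
w(r)=Q(m)^{\frac1{p-1}}\left(r^{-m}+\frac{m\beta}4r^\sigma\right)=w_0(r)\left(1+\frac{m\beta}4r^\nu\right).
\end{equation}

\begin{lemma}\label{Lsub}
The function $w$ satisfies \eqref{W1} and \eqref{W2}, and
\begin{equation}\label{wpot}
pw^{p-1}\le\frac H{r^4}\exp(\beta r^\nu)\quad\text{for}\ 0<r\le1.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{W1} is clear.
We have $Q(a-y)=(a^2-y^2)(b^2-y^2)$ for all $y$.
Taking $y=c$ gives $Q(-\sigma)=H$, which equals $pQ(m)$ by \eqref{crit}.
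Bernoulli's inequality now yields
$$
\Delta^2w=w_0^p\left(1+p\,\frac{m\beta}4r^\nu\right)\le w_0^p\left(1+\frac{m\beta}4r^\nu\right)^p=w^p.
$$
The numbers $w'(1)$ and $\Delta w(1)$ are positive multiples of
$$
-1+\frac{\beta\sigma}4\qquad\text{and}\qquad-(N-2-m)+\frac\beta4\sigma(\sigma+N-2),
$$
respectively.
Hence $\calB w(1)=0$ by \eqref{beta}.
Finally,
$$
pw^{p-1}=\frac H{r^4}\left(1+\frac{m\beta}4r^\nu\right)^{4/m}\le\frac H{r^4}\exp(\beta r^\nu).\qedhere
$$
\end{proof}

The proof of stability needs the following bounds, which are uniform in $N$.

\begin{lemma}\label{Lnum}
Let $M=\dfrac{2H}{c\nu^2(\nu+2c)}$ and $\Psi(\beta)=\displaystyle\sum_{k=1}^\infty\frac{\beta^k}{k^2\,k!}$.
Then:\\
(i) $\nu/c>0.43$ and $M<0.961$.\\
(ii) $\Psi(\beta)<1.4$ in case {\rm(D)}, and $\Psi(\beta)<1.031$ in case {\rm(N)}.
\end{lemma}

\begin{proof}
(i) By \eqref{d}, $\nu>c-1-\sqrt{N-1}$.
Also $c^2=\frac12(N-2)^2+2$.

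If $N=13$, then $2H=1711.125$, $7.905<c<7.906$ and $\sqrt{12}<3.465$.
Thus $\nu>3.44$, $\nu/c>0.43$, and
$$
M<\frac{1711.125}{7.9\cdot3.44^2\cdot19.24}<0.952.
$$
If $N=14$, then $\nu/c>1-(1+\sqrt{13})/\sqrt{74}>0.46$.
If $N\ge15$, then
$$
\frac\nu c>1-\frac{\sqrt2\,(1+\sqrt{N-1})}{N-2}=1-\frac{\sqrt2}{\sqrt{N-1}-1}\ge1-\frac{\sqrt2}{\sqrt{14}-1}>0.46.
$$
Since $H=a^2b^2\le c^4/4$, for all $N\ge14$ we get
$$
M\le\frac1{2(\nu/c)^2(2+\nu/c)}<\frac1{2\cdot0.46^2\cdot2.46}<0.961.
$$
(ii) Regard $\sigma=\sqrt{a^2+(a+2)^2}-a$ as a function of $a$.
Its derivative is $(a+b)/c-1>0$.
Hence $\sigma\ge\sqrt{62.5}-4.5>3.4$, and $\beta<1.18$ in case (D).

Next, $c^2-(a+\sqrt{2a+2})^2=(a-\sqrt{2a+2})^2\ge0$, so $\sigma^2\ge2a+2=N-2$.
In case (N) this gives
$$
\beta\le\frac{4(N-2)}{\sigma^2+\sigma(N-2)}\le\frac4{1+\sigma}<0.91.
$$
In both cases the ratio of consecutive terms of $\Psi(\beta)$ is $\beta k^2/(k+1)^3\le4\beta/27<1/5$.
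Therefore
$$
\Psi(\beta)\le\beta+\frac{\beta^2}8+\frac54\cdot\frac{\beta^3}{54}.
$$
The right-hand side is less than $1.4$ at $\beta=1.18$, and less than $1.031$ at $\beta=0.91$.
\end{proof}

The next lemma improves the Hardy--Rellich inequality for radial functions while keeping its sharp constant.

\begin{lemma}\label{LHR}
For every $\varphi\in\Xr\setminus\{0\}$,
\begin{equation}\label{HR}
\int_B(\Delta\varphi)^2\di x>H\int_B\frac{\exp(\beta r^\nu)}{r^4}\varphi^2\di x.
\end{equation}
\end{lemma}

\begin{proof}
First let $\varphi\in\Xr\cap C^\infty(\overline B)$, and define $\psi$ by \eqref{emden}.
Then Lemma~\ref{Lemden} applies.
Put
$$
(Y,\rho)=\begin{cases}
\left(H^1_0(0,\infty),\,1\right) & \text{in case (D)},\\
\left(H^1(0,\infty),\,-1\right) & \text{in case (N)},
\end{cases}
\qquad \|y\|_Y^2=\int_0^\infty\left(y'^2+c^2y^2\right)\di t.
$$
In both cases $\psi'\in Y$.
The reproducing kernel of $Y$ is the Green function of $-\partial_t^2+c^2$ on the half-line, with the Dirichlet condition in case (D) and the Neumann condition in case (N):
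$$
K(t,s)=\frac{e^{-c|t-s|}-\rho e^{-c(t+s)}}{2c}.
$$
Thus $\psi(t)=\int_0^t\psi'(s)\di s$ is the scalar product in $Y$ of $\psi'$ and $\int_0^tK(\cdot,s)\di s$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\psi(t)^2\le\Gamma(t)\|\psi'\|_Y^2,
\end{equation}
where
$$
\Gamma(t)=\int_0^t\!\!\int_0^tK(s,s')\di s\di s'=\frac t{c^2}-\frac{1-e^{-ct}}{c^3}-\rho\,\frac{(1-e^{-ct})^2}{2c^3}.
$$
For $\mu>0$ we compute
\begin{align*}
\widehat\Gamma(\mu):=\int_0^\infty e^{-\mu t}\Gamma(t)\di t
&=\frac1{c\mu^2(\mu+c)}-\frac\rho{c\mu(\mu+c)(\mu+2c)}\\
&=\frac2{c\mu^2(\mu+2c)}\times
\begin{cases}
(1+\mu/c)^{-1} & \text{in case (D)},\\
1 & \text{in case (N)}.
\end{cases}
\end{align*}
In particular, $\widehat\Gamma(k\nu)\le k^{-2}\widehat\Gamma(\nu)$ for $k\ge1$.
Expanding the exponential, we obtain
$$
S:=H\int_0^\infty\left(\exp(\beta e^{-\nu t})-1\right)\Gamma(t)\di t
=H\sum_{k=1}^\infty\frac{\beta^k}{k!}\widehat\Gamma(k\nu)\le H\widehat\Gamma(\nu)\Psi(\beta).
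$$
By Lemma~\ref{Lnum},
$$
S<\frac{0.961\cdot1.4}{1.43}<1\quad\text{in case (D)},\qquad
S<0.961\cdot1.031<1\quad\text{in case (N)}.
$$
From \eqref{CS}, \eqref{form} and \eqref{form2} we deduce
\begin{equation}\label{HR2}
H\int_B\frac{\exp(\beta r^\nu)-1}{r^4}\varphi^2\di x\le S\int_B\left((\Delta\varphi)^2-\frac H{r^4}\varphi^2\right)\di x.
\end{equation}
Both sides are continuous on $H^2(B)$, and smooth functions are dense in $\Xr$.
Hence \eqref{HR2} holds for all $\varphi\in\Xr$.
If $\varphi\neq0$, its left-hand side is positive.
Since $S<1$, \eqref{HR} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemmas~\ref{Lsub} and \ref{LHR}, the function \eqref{w} satisfies \eqref{W1}--\eqref{W3} with $p=p_c$.
Condition \eqref{q} says that $(f^{1/p_c})''\ge0$.
Lemma~\ref{Lsuff} therefore shows that the diagram is of Type II.
Since $\beta\le4/\sigma$ and $\nu>\sigma$, the bound \eqref{bound} follows from \eqref{pot} and \eqref{wpot}.
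\end{proof}

\section{\bf Examples}
\begin{proof}[Proof of Theorem~\ref{T1}]
The function $f(u)=(1+u)^p$ satisfies \eqref{f} with $T=\infty$.
For $p\ge p_c$,
$$
\frac{f'(u)^2}{f(u)f''(u)}=\frac p{p-1}\le\frac{p_c}{p_c-1}.
$$
By Theorem~\ref{T2} the diagram is of Type II, and in particular $u^*$ is unbounded.
For $p_S<p<p_c$, the extremal solution is bounded by Proposition~\ref{Pknown}.
\end{proof}

In the following examples $N\ge13$, and either boundary condition may be imposed.

\begin{example}
Let $f=e^g$, where $g\in C^2[0,\infty)$, $g'>0$ and $g''\ge0$.
Then $f'^2/(ff'')=g'^2/(g'^2+g'')\le1$, so the diagram is of Type II.
This includes $\exp((1+u)^k)$, $k>1$, and the iterated exponentials, whose second-order problems are treated in \cite{KM26}.
For $g(u)=u$ in case {\rm(D)}, it recovers the singularity and uniqueness results of \cite{DDGM07,M10,DFG09}.
\end{example}

\begin{example}
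Let $T=1$ and $f(u)=(1-u)^{-\gamma}$ with $\gamma>0$.
Then $f'^2/(ff'')=\gamma/(\gamma+1)<1$.
Hence the diagram is of Type II and $\sup u^*=1$, for every $\gamma>0$.
\end{example}

\section{\bf Negative powers in dimension five}
\begin{proof}[Proof of Theorem~\ref{T3}]
Here $H=25/16$ and $c^2=13/2$.
Let $\alpha=4/(\gamma+1)$, so that $1.95<\alpha<2$ and $Q(-\alpha)<0$.
The function $v=Cr^\alpha$ solves $\Delta^2v=-v^{-\gamma}$ when $C^{-\gamma-1}=-Q(-\alpha)$.
Since $\gamma\alpha=4-\alpha$, its linearized potential $\gamma v^{-\gamma-1}$ satisfies
$$
r^4\gamma v^{-\gamma-1}=(4-\alpha)(2-\alpha)(3+\alpha)(1+\alpha)<2.05\cdot0.05\cdot15<\frac{25}{16}.
$$
By the Hardy--Rellich inequality this solution is stable.

From now on let $v=1-u_\lambda$ with $\lambda<\lambda^*$, and put $\delta=v(0)=1-\|u_\lambda\|_{L^\infty(B)}$.
Suppose that $u^*$ is singular, so that $\delta\to0$ as $\lambda\uparrow\lambda^*$.
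With $\omega=v'/r$ we have
$$
\left(r^4(\Delta v)'\right)'=-\lambda r^4v^{-\gamma},\qquad
(r^6\omega')'=r^5(\Delta v)',\qquad
(2v-rv')'=-r^2\omega'.
$$
Three integrations give
\begin{equation}\label{int}
2v(r)-rv'(r)=2\delta+\lambda\int_0^rs_1^{-4}\int_0^{s_1}s_2\int_0^{s_2}s_3^4\,v(s_3)^{-\gamma}\di s_3\di s_2\di s_1.
\end{equation}
The right-hand side is positive, so $v/r^2$ is decreasing.
Hence $v(r)\ge r^2$, and $v(s)\ge(s/r)^2v(r)$ for $s\le r$.
Inserting the latter bound in \eqref{int}, we find
\begin{equation}\label{int2}
2v-rv'\le2\delta+\frac{\lambda r^4}{Av^\gamma},\qquad
A:=(5-2\gamma)(7-2\gamma)(4-2\gamma)\ge2.9\cdot4.9\cdot1.9>26.9.
\end{equation}
Let $Z(t)=v(r)^{\gamma+1}/(\lambda r^4)$ with $r=e^{-t}$.
Since $v(1)=1$ and $v'(1)=0$, \eqref{int2} at $r=1$ gives
$$
Z(0)=\frac1\lambda\le\frac1{2A(1-\delta)}.
$$
By \eqref{int2}, $\gamma>1$ and $v\ge r^2$,
$$
Z'=\left(4-(\gamma+1)\frac{rv'}v\right)Z\le\frac{\gamma+1}A+2(\gamma+1)\delta e^{2t}Z.
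$$
Gronwall's inequality shows that, for each $t\ge0$,
\begin{equation}\label{Z}
\limsup_{\lambda\uparrow\lambda^*}Z(t)\le\frac1A\left(\frac12+(\gamma+1)t\right).
\end{equation}

We use \eqref{semi} with the test function \eqref{emden} given by $\psi(t)=t^2e^{-t}$.
For this $\psi$,
$$
\int_0^\infty\psi^2\di t=\int_0^\infty\psi''^2\di t=\frac34,\qquad
\int_0^\infty\psi'^2\di t=\frac14,\qquad
\int_0^\infty t\psi^2\di t=\frac52\cdot\frac34.
$$
As $r^4\lambda f'(u_\lambda)=\gamma/Z$, Lemma~\ref{Lemden} turns \eqref{semi} into
$$
\gamma\int_0^\infty\frac{\psi^2}Z\di t\le\frac34+\frac{13}2\cdot\frac14+\frac{25}{16}\cdot\frac34=\frac{227}{64}<3.55.
$$
On the other hand, \eqref{Z}, Fatou's lemma and Jensen's inequality give
$$
\liminf_{\lambda\uparrow\lambda^*}\gamma\int_0^\infty\frac{\psi^2}Z\di t
\ge\int_0^\infty\frac{\gamma A\,\psi^2}{\frac12+(\gamma+1)t}\di t
\ge\frac34\cdot\frac{\gamma A}{\frac12+\frac52(\gamma+1)}
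\ge\frac34\cdot\frac{26.9}{5.625}>3.58.
$$
This contradiction shows that $u^*$ is regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B52} V.~Bargmann,
\emph{On the number of bound states in a central field of force},
Proc. Nat. Acad. Sci. U.S.A. {\bf 38} (1952), 961--966.

\bibitem{BGW08} E.~Berchio, F.~Gazzola and T.~Weth,
\emph{Radial symmetry of positive solutions to nonlinear polyharmonic Dirichlet problems},
J. Reine Angew. Math. {\bf 620} (2008), 165--183.

\bibitem{B05} T.~Boggio,
\emph{Sulle funzioni di Green d'ordine $m$},
Rend. Circ. Mat. Palermo {\bf 20} (1905), 97--135.

\bibitem{BV97} H.~Brezis and J.~L.~V\'azquez,
\emph{Blow-up solutions of some nonlinear elliptic problems},
Rev. Mat. Univ. Complut. Madrid {\bf 10} (1997), 443--469.

\bibitem{CEGM10} C.~Cowan, P.~Esposito, N.~Ghoussoub and A.~Moradifam,
\emph{The critical dimension for a fourth order elliptic problem with singular nonlinearity},
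Arch. Ration. Mech. Anal. {\bf 198} (2010), 763--787.

\bibitem{DDGM07} J.~D\'avila, L.~Dupaigne, I.~Guerra and M.~Montenegro,
\emph{Stable solutions for the bilaplacian with exponential nonlinearity},
SIAM J. Math. Anal. {\bf 39} (2007), 565--592.

\bibitem{DDWW14} J.~D\'avila, L.~Dupaigne, K.~Wang and J.~Wei,
\emph{A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem},
Adv. Math. {\bf 258} (2014), 240--285.

\bibitem{DFG09} J.~D\'avila, I.~Flores and I.~Guerra,
\emph{Multiplicity of solutions for a fourth order problem with exponential nonlinearity},
J. Differential Equations {\bf 247} (2009), 3136--3162.

\bibitem{DFG10} J.~D\'avila, I.~Flores and I.~Guerra,
\emph{Multiplicity of solutions for a fourth order equation with power-type nonlinearity},
Math. Ann. {\bf 348} (2010), 143--193.

\bibitem{FG07} A.~Ferrero and H.-Ch.~Grunau,
\emph{The Dirichlet problem for supercritical biharmonic equations with power-type nonlinearity},
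J. Differential Equations {\bf 234} (2007), 582--606.

\bibitem{FGK09} A.~Ferrero, H.-Ch.~Grunau and P.~Karageorgis,
\emph{Supercritical biharmonic equations with power-type nonlinearity},
Ann. Mat. Pura Appl. {\bf 188} (2009), 171--185.

\bibitem{GG06} F.~Gazzola and H.-Ch.~Grunau,
\emph{Radial entire solutions for supercritical biharmonic equations},
Math. Ann. {\bf 334} (2006), 905--936.

\bibitem{JL73} D.~D.~Joseph and T.~S.~Lundgren,
\emph{Quasilinear Dirichlet problems driven by positive sources},
Arch. Rational Mech. Anal. {\bf 49} (1972/73), 241--269.

\bibitem{KM26} K.~Kumagai and Y.~Miyamoto,
\emph{Bifurcation diagram for super-exponential Gel'fand problems in the borderline dimension $N=10$},
arXiv:2605.30946.

\bibitem{LYZ11} B.~Lai, Z.~Yan and Y.~Zhang,
\emph{Singularity of the extremal solution for supercritical biharmonic equations with power-type nonlinearity},
arXiv:1101.3903.

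\bibitem{MN24} Y.~Miyamoto and Y.~Naito,
\emph{A bifurcation diagram of solutions to semilinear elliptic equations with general supercritical growth},
J. Differential Equations {\bf 406} (2024), 318--337.

\bibitem{M10} A.~Moradifam,
\emph{The singular extremal solutions of the bi-Laplacian with exponential nonlinearity},
Proc. Amer. Math. Soc. {\bf 138} (2010), 1287--1293.

\bibitem{T81} W.~C.~Troy,
\emph{Symmetry properties in systems of semilinear elliptic equations},
J. Differential Equations {\bf 42} (1981), 400--413.

\end{thebibliography}

\end{document}
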